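\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bP}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Monge-Amp\`ere Type Flows beyond the Cone Condition]{Parabolic Complex Monge-Amp\`ere Type Equations beyond the Cone Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the complex Monge-Amp\`ere type flow on a closed Hermitian manifold with an arbitrary smooth positive density. With no cone condition, its speed converges to the logarithm of the sup-slope. If some current satisfies the strict cone condition at this level, the normalized flow converges, smoothly off an analytic set, to the unique weak solution. In every dimension $n\geq3$ we construct projective examples in which uniqueness fails.
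\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected complex manifold $M$ of dimension $n\ge2$, Hermitian metrics $\omega$ and $\chi$, a smooth function $\psi>0$ and an integer $1\le\alpha<n$. Put $dd^c=\sqrt{-1}\p\bar\p$ and $\chi_u=\chi+dd^cu$. The subject of this paper is the flow
\begin{equation}\label{flow}
\frac{\p u}{\p t}=\ln\frac{\chi_u^n}{\chi_u^{n-\alpha}\wedge\omega^\alpha}-\ln\psi,\qquad \chi_u>0,\qquad u(\cdot,0)=0,
\end{equation}
together with the elliptic equation
\begin{equation}\label{ell}
\chi_u^n=e^c\psi\,\chi_u^{n-\alpha}\wedge\omega^\alpha .
\end{equation}
Other admissible initial values reduce to $0$ by a change of $\chi$. We write $\tilde u$ for $u$ minus its mean with respect to $\omega^n$. A positive form $X$ satisfies the \emph{cone condition at level $c$} if
\begin{equation}\label{cone}
nX^{n-1}\ge(n-\alpha)e^c\psi\,X^{n-\alpha-1}\wedge\omega^\alpha .
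\end{equation}

The case $\alpha=n$, which we leave out, is the Monge-Amp\`ere equation \cite{Yau,TW}, and there the flow always converges \cite{Cao,Gill}. For K\"ahler metrics and constant $\psi$, the case $\alpha=1$ is the $J$-equation of Donaldson \cite{Don} and Chen \cite{Chen}. It was solved under the cone condition by Song and Weinkove \cite{SW}, and Fang, Lai and Ma \cite{FLM} treated all $\alpha$.

For Hermitian data, Sun \cite{Sun} assumed that a smooth $\chi_{\underline u}>0$ satisfies \eqref{cone} strictly at level $0$. He proved long time existence and a second order estimate. He obtained convergence if, in addition, $\chi^n\le\psi\chi^{n-\alpha}\wedge\omega^\alpha$, or the metrics are K\"ahler and $\psi$ is at least the cohomological constant. Phong and T\^o \cite{PT} extended this to general parabolic equations. Guo and Song \cite{GS} identified the correct level. It is the logarithm of their sup-slope,
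\begin{equation}\label{slope}
b=\inf\Big\{\max_M\ln\frac{\chi_q^n}{\psi\,\chi_q^{n-\alpha}\wedge\omega^\alpha}\;:\;q\in C^\infty(M),\ \chi_q>0\Big\},
\end{equation}
and \eqref{ell} has a smooth solution exactly when a smooth $\chi_{\underline u}>0$ satisfies \eqref{cone} at some level above $b$.

When there is no smooth solution, Datar, Mete and Song \cite{DMS} conjectured that the $J$-equation has a unique singular solution, which is the limit of the $J$-flow. Liu \cite{Liu} proved this, with smooth convergence off an analytic set. Semistable classes for more general equations were treated by Murakami \cite{Mur} and by Fu, Li, Zhang and Zhang \cite{FLZZ}. These works use closed forms and intersection numbers. It is natural to ask whether \eqref{flow} converges to a unique weak solution for all Hermitian data and all $\psi$. We determine the limiting speed in general, prove the expected statement under a singular cone condition, and show that it is false without one.

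Let $\cS_c$ be the set of $\chi$-plurisubharmonic ($\chi$-psh) functions $v\not\equiv-\infty$ such that the absolutely continuous part $X$ of $\chi_v$ satisfies
\[
X>0,\qquad X^n\ge e^c\psi X^{n-\alpha}\wedge\omega^\alpha\qquad\text{a.e.}
\]
We call $v\in\cS_c$ a \emph{weak solution} if, outside a proper analytic subset, it is locally bounded and solves \eqref{ell} in the sense of Bedford and Taylor. Our first result has no hypothesis.

\begin{theorem}\label{thmA}
The flow \eqref{flow} exists for all time, and the following hold.
\begin{enumerate}
\item $\cS_c$ is nonempty if and only if $c\le b$.
\item $\max_Mu_t$ decreases to $b$, and $u_t\to b$ outside a pluripolar set and in $L^p(M)$ for all $p<\infty$.
\item Every $L^1$ limit point of $\tilde u$ as $t\to\infty$ belongs to $\cS_b$.
\end{enumerate}
\end{theorem}

We say that the \emph{weak cone condition} holds if there is a $\chi$-psh function $\rho$, with $\sup\rho=0$, such that the absolutely continuous part of $\chi_\rho$ is positive and satisfies \eqref{cone} a.e.\ at some level $c>b$. Nothing is assumed about the singularities of $\rho$.

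\begin{theorem}\label{thmB}
Under the weak cone condition there are constants $A,C$ such that, for all $t\ge0$,
\begin{equation}\label{main-est}
\rho-C\le\tilde u\le C,\qquad \tr_\omega\chi_u\le Ce^{-A\rho}.
\end{equation}
There is a proper analytic set $Z$, at each point of which $\rho$ has positive Lelong number, such that $\tilde u$ converges in $L^1(M)$ and in $C^\infty_{\rm loc}(M\setminus Z)$ to a weak solution $\tilde u_\infty$ of \eqref{ell} with $c=b$. Moreover, $\cS_b=\tilde u_\infty+\mathbb R$.
\end{theorem}

A smooth solution of \eqref{ell} satisfies the weak cone condition. Hence the flow converges smoothly on $M$ if and only if the condition holds with a $\rho$ whose Lelong numbers vanish. This includes both convergence theorems of \cite{Sun}.

The condition is also open under $C^0$ perturbations of $(\chi,\omega,\psi)$. Indeed, if the data change by factors between $e^{-\epsilon}$ and $e^\epsilon$, then multiplying potentials by $e^{-\epsilon}$ changes all levels by $O(\epsilon)$. For $\alpha=1$, K\"ahler metrics and constant $\psi$, the condition always holds by \cite[\S\S4, 7]{Liu}. So Theorem~\ref{thmB} covers all Hermitian data near any such triple, whether it is stable or not.

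One might expect the weak cone condition to hold automatically. It does not, and the conclusion of Theorem~\ref{thmB} can fail.

\begin{theorem}\label{thmC}
For every $n\ge3$ and $1\le\alpha<n$ there are a projective manifold $M^n$, a K\"ahler metric $\omega$, a Hermitian metric $\chi$ and a smooth $\psi>0$ such that \eqref{ell} with $c=b$ has uncountably many weak solutions, no two of which differ by a constant. If $\alpha\le n-2$, then $\chi$ can be taken K\"ahler.
\end{theorem}

In particular, the uniqueness conjectured in \cite{DMS} and proved in \cite{Liu} fails for the $J$-equation with variable right hand side on a projective threefold. Our solutions differ in the position of a divisorial pole, and $\cS_b$ also contains strict subsolutions. We do not know whether $\tilde u$ always converges when the weak cone condition fails.

Several ingredients come from earlier work. Long time existence can also be deduced from \cite[Theorem 2]{PT}. The second order estimate follows \cite{Sun}, with the test function of Phong and Sturm \cite{PS} and an inequality going back to \cite{FLM}. The sets $\cS_c$ and the use of a bound on $u_{tt}$ appear for the $J$-flow in \cite{Liu}, where uniqueness rests on solving equations on modifications. We use only the maximum principle, and we do not regularize $\rho$.

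Section~\ref{pre} collects preliminaries, and Section~\ref{second} contains the second order estimate. Long time existence and the uniform estimates are proved in Section~\ref{long}. Theorems~\ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections~\ref{speed}, \ref{conv} and \ref{example}.

\section{Preliminaries}\label{pre}

Let $X>0$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ with respect to $\omega$, and put $\mu_i=1/\lambda_i$. Let $S_k$ be the $k$-th elementary symmetric polynomial, and $S_{k;i}$ its value with the $i$-th variable set to zero. Define
\[
F(X)=\ln\frac{\binom n\alpha}{\psi S_\alpha(\mu)},\qquad
F_\infty(X)=\ln\frac{\binom n\alpha}{\psi\max_iS_{\alpha;i}(\mu)} .
\]
Then \eqref{flow} reads $u_t=F(\chi_u)$, condition \eqref{cone} reads $F_\infty(X)\ge c$, and $F_\infty>F$. The functions $e^{F/\alpha}$ and $e^{F_\infty/\alpha}$ are concave, increasing and homogeneous of degree one. They extend continuously by $0$ to degenerate semipositive forms. For a positive current, $F$ and $F_\infty$ are evaluated a.e.\ on its absolutely continuous part.

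Let $G$ be the derivative of $F$ at $X$, and put $\cG=G(\omega)$. In a unitary frame diagonalizing $X$,
\begin{equation}\label{G}
G^{i\bar i}=\frac{S_{\alpha-1;i}(\mu)\mu_i^2}{S_\alpha(\mu)}\le\alpha\mu_i,\qquad G(X)=\alpha .
\end{equation}
By concavity and homogeneity,
\begin{equation}\label{conc}
G(Y)\ge\alpha e^{(F(Y)-F(X))/\alpha}\ge\alpha+F(Y)-F(X)\qquad\text{for } Y>0.
\end{equation}
Along the flow we write $X=\chi_u$, $w=\tr_\omega X$ and $\cL=G(dd^c\,\cdot\,)$. We shall use the $L^1$ compactness of $\chi$-psh functions with supremum zero.

The next lemma is proved by the convolution argument of \cite{Mur,Liu}.

\begin{lemma}\label{touch}
Let $H$ be $F$ or $F_\infty$, let $\theta$ be a smooth real $(1,1)$-form, and let $v,v_j$ be $\theta$-psh.
\begin{enumerate}
\item If $H(\theta_v)\ge c$ a.e.\ near $x$ and a smooth $q$ touches $v$ from above at $x$, then $\theta_q(x)>0$ and $H(\theta_q(x))\ge c$.
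\item If $v_j\to v$ in $L^1$ and $H(\theta_{v_j})\ge f_j$ a.e., where the $f_j$ are uniformly bounded and tend to $c$ in $L^1$, then $H(\theta_v)\ge c$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_x$ be $e^{H/\alpha}$ with coefficients frozen at $x$. Given $\epsilon>0$, we have $e^{-\epsilon}P_x\le P_{x'}\le e^\epsilon P_x$ for $x'$ in a small coordinate ball about $x$. Let $\eta_r$ be radial mollifiers. If $T\ge0$ is a current with $H(T)\ge f$, then monotonicity and Jensen's inequality give
\begin{equation}\label{jensen}
e^\epsilon P_x(T*\eta_r)\ge e^{f/\alpha}*\eta_r .
\end{equation}
For (2), apply this to $T=\theta_{v_j}$. Let $j\to\infty$, then $r\to0$ at Lebesgue points, and then $\epsilon\to0$.

For (1), add $|z-x|^4$ to $q$. The functions $v*\eta_r$ decrease to $v$ up to $O(r^2)$, so $v*\eta_r-q$ has local maxima at points $x_r\to x$. There $\theta_q\ge\theta_v*\eta_r-o(1)\omega$, and \eqref{jensen} gives the claim in the limit.
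\end{proof}

A function $\rho\le0$ is a \emph{barrier at level $c$} if, for some $\delta>0$, it is $(\chi-3\delta\omega)$-psh and
\begin{equation}\label{barrier}
F_\infty(\chi_\rho-3\delta\omega)\ge c+2\delta\quad\text{a.e.}
\end{equation}
Suppose that $\rho_0\le0$ is $\chi$-psh and $F_\infty(\chi_{\rho_0})\ge c'>c$. Then $s\rho_0$ is a barrier at level $c$ for $s<1$ close to $1$, because $\chi_{s\rho_0}=s\chi_{\rho_0}+(1-s)\chi$.

\begin{lemma}\label{large}
Given $c$ and $\delta>0$, there is $R$ such that $F(Y+\delta\omega+\Theta)\ge c+\delta$ whenever $Y>0$, $F_\infty(Y)\ge c+2\delta$, $\Theta\ge0$ and $\tr_\omega\Theta\ge R$.
\end{lemma}

\begin{proof}
The form $Y+\delta\omega+\Theta$ has $F_\infty\ge c+2\delta$, all $\mu_i\le1/\delta$, and $\mu_1\le n/R$. Now use $S_\alpha=S_{\alpha;1}+\mu_1S_{\alpha-1;1}$.
\end{proof}

To produce such forms $\Theta$ we solve an auxiliary Monge-Amp\`ere equation, in the spirit of Guedj and Lu \cite{GL}.

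\begin{lemma}\label{aux}
There is $C_0$ with the following property. For every $R$ there is $\epsilon>0$ such that each compact set $K$ of volume less than $\epsilon$ admits a smooth $\phi$ with $-C_0\le\phi\le0$, $\omega_\phi>0$, and $\tr_\omega\omega_\phi\ge R$ on $K$.
\end{lemma}

\begin{proof}
Choose a smooth $f\ge1$ with $f\ge\epsilon^{-1/4}$ on $K$ and $\|f\|_{L^4}\le C$. By \cite{TW} we can solve $\omega_\phi^n=e^af\omega^n$ with $\omega_\phi>0$, $\sup\phi=0$ and a constant $a$. Evaluating at a maximum of $\phi$ gives $a\le0$.

We now argue as B\l ocki \cite{Bl}. Take a coordinate ball centered at a minimum of $\phi$, and a uniform $0<\gamma\le1$ with $\gamma\,dd^c|z|^2\le\omega$. The Alexandrov-Bakelman-Pucci inequality gives $1\le C\int_P\det D^2(\phi+\gamma|z|^2)$, where on the contact set $P$ the real Hessian is semipositive and $\phi\le\inf\phi+1$. On $P$ the determinant is at most $C(e^af)^2$. Hence $1\le Ce^{2a}|P|^{1/2}$, so $a\ge-C$ and $|P|\ge1/C$. Since $\|\phi\|_{L^1}\le C$, this bounds $\inf\phi$. Finally, $\tr_\omega\omega_\phi\ge n(e^af)^{1/n}$.
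\end{proof}

\begin{lemma}\label{diff}
In a small coordinate ball, with $B=\p_1(X_{i\bar j})$ the matrix of partial derivatives, a solution of \eqref{flow} satisfies
\[
(\p_t-\cL)X_{1\bar1}\le C(1+\cG)-\tr(GBX^{-1}B^*).
\]
The constant is uniform under bounded linear changes of coordinates.
\end{lemma}

\begin{proof}
The form $\omega^\alpha$ lies in the interior of the strongly positive cone. So locally $\psi\omega^\alpha$ is a finite combination of constant decomposable positive forms, with smooth positive coefficients. It follows that $-F=\ln\sum_\nu e^{f_\nu}$, where
\[
f_\nu=a_\nu+\ln\det(X|_{V_\nu})-\ln\det X,
\]
the $a_\nu$ are fixed smooth functions, and the $V_\nu$ are constant subspaces of dimension $n-\alpha$.

Let $P=X^{-1}$, let $P_\nu$ be the inverse of $X|_{V_\nu}$ viewed as a form on covectors, and put $G_\nu=P-P_\nu\ge0$. Then
\begin{align*}
\p_1\p_{\bar1}(f_\nu-a_\nu)&=-\tr(G_\nu\p_1\p_{\bar1}X)+\tr(PBPB^*)-\tr(P_\nu BP_\nu B^*)\\
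&\ge-\tr(G_\nu\p_1\p_{\bar1}X)+\tr(G_\nu BPB^*).
\end{align*}
With weights $p_\nu=e^{f_\nu+F}$, we have $G=\sum p_\nu G_\nu$ and $-\p_1\p_{\bar1}F\ge\sum p_\nu\p_1\p_{\bar1}f_\nu$. It remains to note that $\p_1\p_{\bar1}X_{i\bar j}-\p_i\p_{\bar j}X_{1\bar1}$ involves only $\chi$.
\end{proof}

\section{The second order estimate}\label{second}

\begin{proposition}\label{C2}
Let $u$ solve the equation in \eqref{flow} on $M\times[t_0,T]$, and let $\rho$ be a barrier at level $c$. Let $m(t)$ be smooth, with
\[
m'\le c+\delta/2,\qquad y:=u-m(t)-\rho\ge1 .
\]
Then $w\le Ce^{Ay}$, where $A,C$ depend only on the data, $c$, $\delta$ and $\max w(\cdot,t_0)$.
\end{proposition}

\begin{proof}
Let $\Phi(y)=Ay-1/y$ with $A\ge1$. The function $\ln\lambda_1-\Phi(y)$ is upper semicontinuous, and it suffices to bound its maximum $Q$. We may assume that the maximum occurs at $(x_1,t_1)$ with $t_1>t_0$, and that $\lambda_1\ge\max\{1,4\alpha R/\delta\}$ there, with $R$ from Lemma~\ref{large}.

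Choose coordinates in which $g_{i\bar j}=\delta_{ij}$ and $X_{i\bar j}=\lambda_i\delta_{ij}$ at this point, where $g_{i\bar j}$ are the coefficients of $\omega$. Define smooth functions near $(x_1,t_1)$ by
\[
W=X_{1\bar1}/g_{1\bar1},\qquad \hat y=\Phi^{-1}(\ln W-Q),\qquad q=u-m-\hat y .
\]
Since $W\le\lambda_1$, we have $\hat y\le y$ and $q\ge\rho$ for $t\le t_1$, with equality at $(x_1,t_1)$. From now on we compute at that point.

We have $q_t\le0$. By Lemma~\ref{touch}, the form $Y=\chi_q-3\delta\omega$ is positive and $F_\infty(Y)\ge c+2\delta$. Apply Lemma~\ref{large} with $\Theta=R\sqrt{-1}dz^1\wedge d\bar z^1$. Together with \eqref{G} and \eqref{conc}, this gives
\[
G(Y+\delta\omega)\ge\alpha+c+\delta-u_t-\alpha R/\lambda_1 .
\]
Consequently
\[
(\p_t-\cL)\hat y=u_t-m'-q_t-\alpha+G(Y+\delta\omega)+2\delta\cG\ge\tfrac\delta4(1+\cG).
\]
As $\ln W=\Phi(\hat y)+Q$, we obtain
\begin{equation}\label{lower}
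(\p_t-\cL)\ln W\ge\frac{A\delta}4(1+\cG)+\frac2{y^3}\sum_iG^{i\bar i}|\hat y_i|^2 .
\end{equation}

On the other hand, $\tr(GBX^{-1}B^*)\ge\lambda_1^{-1}\sum_iG^{i\bar i}|\p_1X_{i\bar1}|^2$ and $\p_1X_{i\bar1}=\p_iX_{1\bar1}+O(1)$. Lemma~\ref{diff} therefore yields
\[
(\p_t-\cL)\ln W\le C(1+\cG)+\frac C{\lambda_1}\sum_iG^{i\bar i}|\p_i\ln X_{1\bar1}| .
\]
Here $|\p_i\ln X_{1\bar1}|\le(A+1)|\hat y_i|+C$. Comparing with \eqref{lower} and using the Cauchy-Schwarz inequality, we find
\[
\frac{A\delta}4(1+\cG)\le C_1(1+\cG)+\frac{C_1(A+1)^2y^3}{\lambda_1^2}\,\cG ,
\]
with $C_1$ independent of $A$. Choose $A$ with $A\delta/4\ge C_1+1$. Then $\lambda_1\le Cy^{3/2}$, and $Q\le\ln(Cy^{3/2})-y+1\le C$.
\end{proof}

\section{Long time existence and uniform estimates}\label{long}

Since $(\p_t-\cL)u_t=0$, the function $\max_Mu_t$ is nonincreasing and $|u_t|\le C$. Thus $S_\alpha(\mu)$ lies between positive constants, and \eqref{G} gives
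\begin{equation}\label{ellip}
w\ge C^{-1},\qquad C^{-1}w^{-\alpha-1}\le G^{i\bar i}\le Cw^{\alpha-1}.
\end{equation}

A bound for $w$ on a parabolic cylinder bounds all derivatives of $u$ on a smaller one. Indeed, the equation is then uniformly parabolic, so $u_t$ is H\"older continuous by the Krylov-Safonov estimate. The interior $C^{2,\gamma}$ estimate for concave complex equations with bounded Laplacian and H\"older right hand side \cite[Theorem 1.2]{TWWY} then applies on each time slice. Interpolation and Schauder estimates do the rest; see also \cite{Chu}.

The function $\rho=0$ is a barrier at every sufficiently negative level $c$. Take such a level with $c\le\min u_t(\cdot,0)$, and let $m=ct-1$. Proposition~\ref{C2} gives $w\le Ce^{Ct}$. Hence the flow exists for all time.

\begin{proposition}\label{uniform}
Let $\rho$ be a barrier at level $c$, and suppose that $\max_Mu_t(\cdot,t_0)\le c+\delta/2$ for some $t_0$. Then \eqref{main-est} holds. Moreover, for some $\gamma>0$ the functions $\tilde u(\cdot,t)$ are bounded in $C^\infty_{\rm loc}(M\setminus Z)$, where $Z$ is the set on which the Lelong number of $\rho$ is at least $\gamma$.
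\end{proposition}

\begin{proof}
It suffices to consider $t\ge t_0$. The set $K=\{u(\cdot,t)\le\sup_Mu(\cdot,t)-\Lambda\}$ has volume at most $C/\Lambda$. So for a large $\Lambda$ independent of $t$, Lemma~\ref{aux} provides $\phi$ with $\tr_\omega\omega_\phi\ge R/\delta$ on $K$.

At a minimum point of $u-\delta\phi-\rho$, Lemma~\ref{touch} gives
\[
\chi_u=Y+2\delta\omega+\delta\omega_\phi,\qquad Y>0,\qquad F_\infty(Y)\ge c+2\delta .
\]
If this point were in $K$, Lemma~\ref{large} would give $u_t\ge c+\delta$, which is impossible. Therefore $u-\delta\phi-\rho\ge\sup_Mu-\Lambda$ on $M$, and $\rho-C\le\tilde u\le C$. Proposition~\ref{C2}, with $m$ equal to the mean of $u$ minus a constant, now gives $w\le Ce^{-A\rho}$.

Put $p=(2n+1)\alpha+2n(\alpha+1)$ and $\gamma=1/(pA)$. The set $Z$ is analytic by Siu's theorem \cite{Siu}, and $e^{-pA\rho}$ is locally integrable on $M\setminus Z$ by Skoda's theorem \cite{Skoda}. Take a small coordinate ball $U=\{|z|<1\}\Subset M\setminus Z$, and on $U\times[s,s+1]$ set
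\[
\hat w=\sum_kX_{k\bar k},\qquad h=(t-s)(1-|z|^2)^2\hat w .
\]
Tso's inequality \cite{Tso} states that
\[
(\sup h)^{2n+1}\le C\int_\Gamma h_t\det(-D^2h),
\]
where $\Gamma$ is the set on which $h_t\ge0$ and $h(\cdot,t)$ lies below its tangent plane throughout $U$.

On $\Gamma$ we have $|Dh|\le h/(1-|z|)$, hence $(1-|z|^2)|D\hat w|\le C\hat w$. By Lemma~\ref{diff} and \eqref{ellip}, it follows that $(\p_t-\cL)h\le Cw^\alpha$ on $\Gamma$. The arithmetic-geometric mean inequality then gives
\[
h_t\det(-D^2h)\le C\frac{((\p_t-\cL)h)^{2n+1}}{(\det G)^2}\le Cw^p\le Ce^{-pA\rho}.
\]
So $w$ is bounded on compact subsets of $M\setminus Z$, uniformly in time. The higher order estimates follow as above.
\end{proof}

\section{The speed of the flow}\label{speed}

We need two inequalities of Li-Yau type.

\begin{lemma}\label{LY}
We have $u_{tt}\le\alpha/t$. If $v\in\cS_c$ and $v\le0$, then for some $\kappa>0$
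\begin{equation}\label{pointwise}
\kappa t(u_t-c)^2\le u-ct-v\qquad\text{on }M\times[0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Concavity of $e^{F/\alpha}$ means that $F''(Y,Y)\le-G(Y)^2/\alpha$. Taking $Y=dd^cu_t$ gives $(\p_t-\cL)u_{tt}\le-u_{tt}^2/\alpha$. The first claim follows from the maximum principle for $tu_{tt}$.

Let $p=u_t-c$. It is bounded, so we can choose $\kappa>0$ with $p+\alpha e^{-p/\alpha}-\alpha\ge\kappa p^2$. Suppose that, for some $\epsilon>0$, the function
\[
Q=u-ct-\kappa tp^2-v+\epsilon t
\]
has a negative minimum on $M\times[0,T]$. This occurs at a positive time. Up to a constant, $q=u-\kappa tp^2$ touches $v$ from above there. By Lemma~\ref{touch} and \eqref{conc},
\[
\alpha-\kappa t\cL(p^2)=G(\chi_q)\ge\alpha e^{-p/\alpha}.
\]
Since $\p_t(p^2)\le\cL(p^2)$, we get
\[
0\ge Q_t\ge p-\kappa p^2+\alpha e^{-p/\alpha}-\alpha+\epsilon\ge\epsilon,
\]
a contradiction. Now let $\epsilon\to0$.
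\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $h(t)=\max_Mu(\cdot,t)$. The comparison principle gives $u(\cdot,t+s)\le u(\cdot,t)+h(s)$. So $h$ is subadditive, and $h(t)/t$ has a finite limit $\beta$. Since $\|u-h\|_{L^1}\le C$, also $u/t\to\beta$ in $L^1$.

By concavity, the averages $v_T=T^{-1}\int_0^Tu\,dt$ satisfy $F(\chi_{v_T})\ge u(\cdot,T)/T$. By Lemma~\ref{touch}(2), any limit point of $v_T-\sup v_T$ lies in $\cS_\beta$.

If $v\in\cS_c$ and $q$ is smooth, Lemma~\ref{touch}(1) at a maximum of $v-q$ shows that $F(\chi_q)\ge c$ at that point. Hence $c\le b$, and in particular $\beta\le b$.

The bound on $u_{tt}$ gives
\[
u_t(x,t+s)\le\frac{u(x,t+s)-u(x,t)}s+\frac{\alpha s}t\le\frac{h(s)}s+\frac{\alpha s}t .
\]
Let $t\to\infty$ and then $s\to\infty$. With \eqref{slope}, this yields
\[
b\le\lim_{t\to\infty}\max_Mu_t\le\beta\le b .
\]
This proves (1) and the first part of (2).

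Take $v\in\cS_b$ with $v\le0$. By \eqref{pointwise}, $\kappa(u_t-b)^2\le(h(t)-bt-v)/t$, which tends to $0$ wherever $v$ is finite. Bounded convergence completes (2), and Lemma~\ref{touch}(2) gives (3).
\end{proof}

\section{Convergence of the parabolic flow}\label{conv}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Multiplying $\rho$ by a constant close to $1$, we may assume that it is a barrier at level $b$. By Theorem~\ref{thmA}, Proposition~\ref{uniform} applies to every such barrier. This gives \eqref{main-est} and the set $Z$.

Let $v$ be a limit point of $\tilde u$. Then $v\in\cS_b$, and on $M\setminus Z$ it is smooth and solves $F(\chi_v)=b$. It suffices to show that $v'-v$ is constant for every $v'\in\cS_b$, since then there is only one limit point.

Assume $v'\le0$, and let $0<s<1$. By concavity, $(1-s)v'+s\rho$ satisfies the weak cone condition. The lower bound in Proposition~\ref{uniform} therefore gives
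\begin{equation}\label{minimal}
(1-s)v'+s\rho\le v+C_s .
\end{equation}

Choose a compact neighborhood $K\ne M$ of $Z$ of small volume, and $\phi$ as in Lemma~\ref{aux} with $\tr_\omega\omega_\phi\ge R/\delta$ on $K$. Let $\rho_*=(1+\epsilon)\rho+\delta\phi$, where $\epsilon>0$ and $\epsilon\chi\le\delta\omega$. Then
\[
\chi_{\rho_*}\ge(\chi_\rho-3\delta\omega)+\delta\omega+\delta\omega_\phi ,
\]
so $F(\chi_{\rho_*})\ge b+\delta$ a.e.\ on $K$ by Lemma~\ref{large}.

Consider $g_s=(1-s)v'+s\rho_*-v$ on $M\setminus Z$. By \eqref{minimal}, $g_s\le C_s+s\epsilon\rho$, which tends to $-\infty$ at $Z$. So $g_s$ attains its maximum. This cannot happen in the interior of $K$, where Lemma~\ref{touch} and concavity would give $F(\chi_v)\ge b+s\delta$. Let $K'$ be the complement of the interior of $K$, a compact subset of $M\setminus Z$. Then
\[
g_s\le(1-s)\max_{K'}(v'-v)+Cs\qquad\text{on }M\setminus Z .
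\]
Letting $s\to0$, we get $v'-v\le\max_{K'}(v'-v)$ almost everywhere, and hence everywhere, on $M\setminus Z$.

Thus $v'-v$ attains its maximum on the connected manifold $M\setminus Z$. By Lemma~\ref{touch} and \eqref{conc}, it is a viscosity subsolution of the linearization of $F$ at $\chi_v$, which is elliptic with smooth coefficients there. The strong maximum principle shows that $v'-v$ is constant.
\end{proof}

\section{Failure of uniqueness}\label{example}

We prove Theorem~\ref{thmC} using a family of surfaces that degenerates to two components. On nearby fibers, area can be exchanged between the components at a rate that varies along their intersection. This improves the equation by about $1/|\ln|z||$, where $z$ is the parameter of the family. The gain is large enough to leave part of the class on the base unused.

\subsection{The data}
Let $S\subset(\bP^1)^3$ be the closure of $\{xy=z\}$. It is the blow-up of $\bP^1\times\bP^1$ at two points. For small $\ve>0$, let $E=\mathbb C/(2\pi\ve^{-1}\mathbb Z+\sqrt{-1}\,\mathbb Z)$, with coordinate $\zeta$, and put $\xi=\ve\operatorname{Re}\zeta$. Let $N=S\times E$, and let $N_z$ be the fibers of $z$. The fiber $N_0$ has two components $D_1=\bP^1_x\times E$ and $D_2=\bP^1_y\times E$, which meet along $x=y=0$.

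Put $\omega_x=dd^c\ln(1+|x|^2)$, define $\omega_y,\omega_z$ likewise, and let
\begin{gather*}
\omega_E=\sqrt{-1}d\zeta\wedge d\bar\zeta,\qquad \omega_1=\omega_x+\omega_E,\qquad\omega_2=\omega_y+\omega_E,\\
\omega_N=\omega_x+\omega_y+3\omega_z+\omega_E .
\end{gather*}

Let $k=2$ if $\alpha\le n-2$, and $k=1$ if $\alpha=n-1$. Fix a smooth $B(x,\xi)>0$, radial in $x$ and equal to $1$ near $x=0$, such that the average $\bar B(\xi)$ of $B^k$ over $(\bP^1,\omega_x)$ is not constant. If $k=2$, we also require $B$ to have average $1$ for each $\xi$. Choose a smooth $2\pi$-periodic $\phi(\xi)$ such that
\begin{equation}\label{phi}
\phi\text{ has mean }1,\qquad \phi/\bar B\text{ has mean }-1 .
\end{equation}

If $k=1$, let $\beta=(B-1)\omega_x$. If $k=2$, let $\beta=dd^cp_0$, where $p_0(x,\xi)$ is radial in $x$, vanishes near $x=0$, and solves $dd^c_xp_0=(B-1)\omega_x$. In both cases $\beta=(B-1)\omega_x+O(\ve)$. Put $\chi_N=\omega_N+\beta$.

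With $(T,\omega_T)$ a flat abelian variety of dimension $n-3$, set
\[
M=N\times T,\qquad\omega=\omega_N+\omega_T,\qquad\chi=\chi_N+\ve\omega_T .
\]
Then $\omega$ is K\"ahler, and so is $\chi$ when $k=2$. For potentials on $N$, we have $S_\alpha=a_0+a_1\cT$ with constants $a_0\ge0$ and $a_1>0$. Here
\[
\cT=S_{3-k}+\sum_{j>3-k}\ve_jS_j,\qquad0\le\ve_j\le C\ve,
\]
is evaluated on the eigenvalues of $\omega_N$ with respect to the given form. We use the same notation on surfaces in $N$. We shall take $\psi=\binom n\alpha/(a_0+a_1f)$ for a function $f>0$ on $N$. Then $F\ge0$ means $\cT\le f$, and the flow reduces to $N$.

Let $p=a(\xi)|x|^2/(1+|x|^2)$, and define forms on $D_1$ and $D_2$ by
\[
X_1=\omega_1+\beta+dd^c(p+\phi),\qquad X_2=\omega_2 .
\]
Along $x=0$ we have $X_1=(1+a)\omega_x+(1+\ve^2\phi''/4)\omega_E$. So we can choose $a=O(\ve^2)$ such that $f_0:=\cT(X_1)$ equals the constant $\cT(X_2)$ along $x=0$. As a function on $N$, $f_0$ then equals $\cT(X_i)$ on $D_i$ for both $i$.

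Let $-G_i$ be the derivative of $\cT$ at $X_i$. Since $X_1=B\omega_x+\omega_E+O(\ve)$,
\[
G_1(Y)=B^{k-2}(B^{-k}Y_x+Y_E)+O(\ve|Y|),
\]
where $Y_x,Y_E$ are the diagonal entries of $Y$ relative to $\omega_1$. The same formula with $B=1$ holds for $G_2$.

By \eqref{phi} we can solve, with $q$ radial in $x$ and $W_i$ periodic,
\[
dd^c_xq=\phi\,(1-B^k/\bar B)\,\omega_x,\qquad W_1''=1+\phi/\bar B,\qquad W_2''=1-\phi .
\]
Put $w_1=q+4\ve^{-2}W_1$ and $w_2=4\ve^{-2}W_2$. Then $dd^cw_i=O(1)$, and for small $\ve$
\begin{equation}\label{gain}
G_1(dd^cw_1-\phi\omega_x)\ge C^{-1},\qquad G_2(dd^cw_2+\phi\omega_y)\ge C^{-1}.
\end{equation}

\subsection{A subsolution in a smaller class}
Put $\chi'=\chi_N-\omega_z$. We fix a small $\eta>0$ and then $\ve\ll\eta$. Constants $C$ are independent of both. For $0<|z|<1/2$, let
\[
L=-\ln|z|^2,\qquad\ell=\ln L,\qquad\sigma=\ln\frac{|x|^2+|z|^2}{1+|x|^2},\qquad\theta=1+\frac\sigma L .
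\]
Then $0\le\theta\le1$, and exchanging $x$ and $y$ exchanges $\theta$ and $1-\theta$. Terms $o(1)$ and $O(L^{-2})$, as $L\to\infty$, may depend on $\eta$ and $\ve$.

Write $[g,h]=\frac{\sqrt{-1}}2(\p g\wedge\bar\p h+\p h\wedge\bar\p g)$ and $[g]=[g,g]$. We compute on $N^0=(\mathbb C^*)^2\times E$. From $dd^c\sigma=\omega_y-\omega_x$ and $dd^cL=0$, we get
\begin{equation}\label{identities}
\begin{gathered}
dd^c\theta=\tfrac1L(\omega_y-\omega_x)-2[\theta,\ell],\qquad dd^c\ell=-[\ell],\\
dd^c(h/L)=\tfrac1L\big(dd^ch-2[h,\ell]+2h[\ell]\big).
\end{gathered}
\end{equation}
Let $r_x=1+|x|^{-1}$ and $\varrho(x)=(|x|^2/(1+|x|^2))^{1/4}$. Direct calculation gives
\begin{equation}\label{varrho}
dd^c\varrho-\tfrac12[\varrho]\ge\Big(\frac{\varrho}{32|x|^2}-\frac14\Big)\omega_x\ge(C^{-1}r_x^{3/2}-C)\omega_x .
\end{equation}
For a large constant $K$, define
\[
v=p+\theta\phi+\eta\theta^2+\frac{\theta w_1+(1-\theta)w_2+\eta\varrho(x)+\eta\varrho(y)}L-K\ell .
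\]

\begin{lemma}\label{sub}
For large $L$ we have $\chi'_v\ge C^{-1}\omega_N$ and $\cT(\chi'_v)\le f_0$.
\end{lemma}

\begin{proof}
Expand $dd^cv$ by \eqref{identities}. The term $\eta\theta^2$ contributes $2\eta[\theta]$, and $-K\ell$ contributes $K[\ell]$. By the Cauchy-Schwarz inequality, $\eta[\theta]$ and $(K-3)[\ell]$ absorb all mixed terms other than $2[\theta,\phi]$, with an error $O(L^{-2})(\omega_N+[\varrho(x)]+[\varrho(y)])$. Using \eqref{varrho}, we obtain
\begin{equation}\label{expand}
\chi'_v\ge X^0+\eta[\theta]+2[\theta,\phi]+3[\ell]+\tfrac1LY-O(L^{-2})\omega_N,
\end{equation}
where
\begin{align*}
X^0&=\omega_x+\omega_y+\omega_E+\beta+dd^cp+\theta\,dd^c\phi,\\
Y&=\phi(\omega_y-\omega_x)+\theta\,dd^cw_1+(1-\theta)dd^cw_2\\
&\quad+\eta(C^{-1}r_x^{3/2}-C)\omega_x+\eta(C^{-1}r_y^{3/2}-C)\omega_y .
\end{align*}

\emph{Case 1: $|x|,|y|\le L^{-3/4}$.} Here $\beta=0$ and $\omega_z\le C(\omega_x+\omega_y)$. Also $\eta[\theta]+2[\theta,\phi]\ge-C\ve^2\eta^{-1}\omega_E$. Thus
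\[
\chi'_v\ge C^{-1}\eta L^{1/8}(\omega_x+\omega_y)+(1-C\ve^2\eta^{-1}-o(1))\omega_E .
\]
Two eigenvalues of $\omega_N$ with respect to $\chi'_v$ are $o(1)$, and the third is at most $5/4$. So $\cT\le5/4+o(1)$ if $k=2$, and $\cT=o(1)$ if $k=1$. Since $f_0\ge k-o(1)$ here, the claim follows.

\emph{Case 2: $|x|\ge L^{-3/4}$.} Write $r=r_x\le2L^{3/4}$. Since $y=z/x$,
\begin{equation}\label{small}
\omega_y+3\omega_z\le e^{-L/2}(\omega_x+[\ell]).
\end{equation}
Moreover $1-\theta\le2r/L$, $[\sigma]\le Cr^2\omega_N$, and $\p\theta=L^{-1}\p\sigma+(1-\theta)\p\ell$. As $[\phi]\le C\ve^2\omega_E$, it follows that
\[
2[\theta,\phi]-(1-\theta)dd^c\phi\ge-C\ve rL^{-1}\omega_N-[\ell].
\]
So \eqref{expand} gives $\chi'_v\ge X_1+L^{-1}Y_1+[\ell]$, with
\[
Y_1=dd^cw_1-\phi\omega_x+\eta(C^{-1}r-C)\omega_x-C\ve r\omega_1 .
\]
By \eqref{gain} and the choice $\ve\ll\eta\ll1$, we have $G_1(Y_1)\ge\eta r/C$. Also $|Y_1|\le Cr=o(L)$. The form $X_1+L^{-1}Y_1$ involves only $dx$ and $d\zeta$, while $[\ell]$ involves only $dz$. Hence \eqref{small} and Taylor's formula give $\chi'_v\ge C^{-1}\omega_N$ and
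\[
\cT(\chi'_v)\le f_0-\frac{\eta r}{CL}+\frac{Cr^2}{L^2}+Ce^{-L/2}<f_0 .
\]

\emph{Case 3: $|y|\ge L^{-3/4}$.} Now $|x|\le L^{3/4}e^{-L/2}$, so $\beta=0$, $dd^cp\ge-C\omega_x-C|x|\omega_E$ and $f_0=\cT(X_2)+O(|x|)$. The argument of Case 2 applies with $x$ and $y$ exchanged, $\theta$ and $1-\theta$ exchanged, and the second inequality in \eqref{gain}.
\end{proof}

Let Lemma~\ref{sub} hold for $0<|z|\le z_0$. Put $g=\ln\frac{|z|^2}{1+|z|^2}+A$, with $A$ so large that $g>v+1$ near $|z|=z_0$. Then $\chi'_g\ge C^{-1}\omega_N$, and $g<v-1$ near $N_0$. Let $\underline v$ be a regularized maximum of $v$ and $g$ on $|z|\le z_0$, and let $\underline v=g$ elsewhere. It is bounded above, so it extends to a $\chi'$-psh function on $N$. It is continuous on $N^0$, equals $v$ near $N_0$, and satisfies $\chi'_{\underline v}\ge C^{-1}\omega_N$. We now complete the data by setting
\[
f=f_0+A'\frac{|z|^2}{1+|z|^2},
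\]
with $A'$ so large that $\cT(\chi'_{\underline v})\le f$ a.e.\ on $N$.

Let $b'$ be the level \eqref{slope} for $\chi-\omega_z$. Subsolutions for $\chi-\omega_z$ are subsolutions for $\chi$. So Theorem~\ref{thmA} shows that $0\le b'\le b$.

\subsection{The sup-slope}

\begin{lemma}
We have $b=b'=0$.
\end{lemma}

\begin{proof}
Fix a large $\Lambda$, and consider the smooth function $\bar v=p+\theta\phi-\Lambda\theta^2$ on a fiber $N_z$ with $z\ne0$ small. In this proof, constants may depend on $\ve$, and $o(1)$ may depend on $\Lambda$. By \eqref{identities}, on $N_z$
\[
\chi_N+dd^c\bar v\le X^0-\Lambda[\theta]+(C/\Lambda+o(1))\omega_N .
\]
Let $u$ be the flow for $\chi$, and take a maximum point of $u(\cdot,t)-\bar v$ on $N_z$. There the left side dominates the positive form $(\chi_N+dd^cu)|_{N_z}$. This forces $|\p\sigma|\le CL$.

For small $x$ and $y$ we have $|\p\sigma|\ge1/(C\max\{|x|,|y|\})$ on $N_z$. Hence $\max\{|x|,|y|\}\ge1/(CL)$ at our point. If $|x|\ge1/(CL)$, then $\theta=1-o(1)$, and on $N_z$ we have $X^0=X_1+o(1)$ and $\omega_N=\omega_1+o(1)$. The other case gives $X_2$ and $\omega_2$ in the same way.

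Restriction to a fiber does not increase $\cT$, by interlacing of eigenvalues. Therefore $\cT(\chi_N+dd^cu)\ge f-C/\Lambda-o(1)$ at this point, and so $u_t\le C/\Lambda+o(1)$ there. Consequently
\[
\limsup_{t\to\infty}t^{-1}\max_{N_z}u\le C/\Lambda+o(1).
\]
By Theorem~\ref{thmA}(2), $u/t\to b$ at some point of almost every fiber. Letting $z\to0$ and then $\Lambda\to\infty$ gives $b\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $u$ now be the flow for $\chi-\omega_z$, and let $v_\infty$ be a limit point of $\tilde u$. By Theorem~\ref{thmA}, $v_\infty$ is a subsolution at level $0$ for $\chi-\omega_z$.

The data are invariant under rotations of $x$ and $y$ and under translations of $\operatorname{Im}\zeta$ and of $T$. So on $N^0$ the function $u$ depends only on $(\ln|x|,\ln|y|,\operatorname{Re}\zeta)$ and $t$. It is locally semiconvex in the space variables, uniformly in $t$. Hence the subsequence converges to $v_\infty$ locally uniformly on $N^0$.

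By \eqref{pointwise} with $v=\underline v-\sup\underline v$, also $u_t\to0$ locally uniformly on $N^0$. Bedford-Taylor products are continuous under locally uniform convergence. So $v_\infty$ solves \eqref{ell} on $N^0\times T$, with $c=0$ and $\chi-\omega_z$ in place of $\chi$.

For $s\in\mathbb C^*$, put
\[
v_s=v_\infty+\ln\frac{|z-s|^2}{1+|z|^2}.
\]
Then $\chi+dd^cv_s=(\chi-\omega_z+dd^cv_\infty)+2\pi[N_s\times T]$, where the last term is the current of integration. Thus each $v_s$ is a weak solution of \eqref{ell} with $c=b=0$. Since $v_s$ has a pole along $N_s\times T$ and is finite on the rest of $N^0\times T$, no two of these solutions differ by a constant.
\end{proof}

\end{document}
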